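\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Br}{{\rm Br}}
\newcommand{\SBr}{{\rm SBr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\codim}{{\rm codim}}
\newcommand{\PPic}{\mathcal{P}ic}
\newcommand{\kend}{\mathcal{E}nd}
\newcommand{\kdiv}{\mathcal{D}iv}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kl}{\mathcal{L}}
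\newcommand{\ko}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Tate--{\v{S}}afarevi{\v{c}} groups of K3 surfaces over arbitrary fields]{Tate--{\v{S}}afarevi{\v{c}} groups of polarised K3 surfaces over arbitrary fields}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a complex K3 surface $S$ with a primitive polarisation $h$, Huybrechts and Mattei showed that their group $\Sha(S,h)$ classifies the torsors under the Jacobian of the generic curve in $|h|$ that have a `good' hyperk\"ahler model. We extend this to separably closed fields of any characteristic $p$, including the $p$-torsion, and remove both goodness and primitivity: $\Sha(S,h)$ classifies the torsors with a symplectic model, and every torsor with a normal $K$-trivial model is among them. The one exception is twice a polarisation of degree two, where injectivity can fail. Over an arbitrary field $k$ and for very ample $h$, the same holds up to the kernel of $H^3(k,\GG_m)\to H^3(S,\GG_m)$.
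\end{abstract}

\maketitle

\section{Introduction}
Fix a K3 surface $S$ over a field $k$ of characteristic $p\geq0$ and an ample class $h\in\Pic(S)$, primitive or not, with $h^2=2g-2$. Let $\pi\colon\kc\to B\coloneqq|h|$ be the universal curve and $K\coloneqq k(B)$. Our only standing assumption is that the generic curve $\kc_\eta$ is smooth, so that $J\coloneqq\Pic^0(\kc_\eta)$ is an abelian variety over $K$.

For $k=\CC$, Huybrechts and Mattei \cite{HM1} defined a finite cyclic extension $\Sha(S,h)$ of $\Br(S)$ and attached a $J$-torsor $\Pic^0_\alpha(\kc_\eta)$ to each of its elements. For primitive $h$ they proved that this is a bijection onto the set of torsors with a \emph{good} hyperk\"ahler model, that is, one without multiple fibres over any point of $B$ \cite[Thm.\ 1.1]{HM2}. Their proof uses Hodge theory and Kim's N\'eron models \cite{Kim}. Its prototype, the Artin--Tate isomorphism for elliptic surfaces \cite{BrauerIII}, holds in all characteristics, and we show that this theorem does too.\smallskip

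A \emph{model} of a $J$-torsor $A$ is a geometrically normal projective $k$-variety $X$ with a morphism $f\colon X\to B$ whose generic fibre is $A$. We call it
\begin{itemize}
\item \emph{$K$-trivial} if $K_X$ is $\QQ$-Cartier and numerically trivial;
\item \emph{symplectic} if the smooth locus of $X$ carries a closed non-degenerate two-form that vanishes on the generic fibre;
\item \emph{hyperk\"ahler} if it is smooth and symplectic and $X_{\bar k}$ is a hyperk\"ahler variety or, for $p>0$, lifts to one in characteristic zero.
\end{itemize}
Each condition implies the preceding one. We call $h$ \emph{exceptional} if $h=2h_0$ with $h_0^2=2$ over the separable closure $k^s$.

\begin{thm}\label{thm:main}
Let $k$ be separably closed, of any characteristic, and let $h$ be not exceptional. Then $\alpha\mapsto\Pic^0_\alpha(\kc_\eta)$ identifies $\Sha(S,h)$ with
$$\{\,J\text{\rm -torsors with a symplectic model}\,\}=\{\,J\text{\rm -torsors with a }K\text{\rm -trivial model}\,\}.$$
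If $h$ is primitive, all these torsors have a hyperk\"ahler model, and no other torsor is even birational over $k$ to a geometrically normal projective variety with numerically trivial canonical class.
\end{thm}

For exceptional $h$ the description of the image remains valid, but the map has a kernel of order two if, for example, $\Pic(S)=\ZZ h_0$. So the injectivity expected in \cite[\S6.2]{HM2} needs this one correction.

\begin{thm}\label{thm:arith}
Let $k$ be any field and let $h$ be not exceptional. A $J$-torsor has a symplectic model over $k$ if and only if it has a $K$-trivial model over $k$, and this happens if and only if its base change to $k^s$ comes from $\Sha(S_{k^s},h)$.

If $h$ is very ample or $h^2=2$, the group ${\rm WC}_{\rm sym}\subset H^1(K,J)$ of these torsors sits in an exact sequence
$$0\to\Sha(S,h)\to{\rm WC}_{\rm sym}\to H^3(k,\GG_m)\to H^3(S,\GG_m).$$
In particular, $\Sha(S,h)\simeq{\rm WC}_{\rm sym}$ for such $h$ if $k$ is finite, local or global, or if $S(k)\neq\emptyset$.
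\end{thm}

Over non-closed fields, singular models are unavoidable even for primitive $h$, and the exact sequence can fail for hyperelliptic $h$, see \S\ref{sec:examples}.\smallskip

The proof has four parts, which are put together in \S\ref{sec:proof}.
\begin{enumerate}
\item[(i)] Injectivity follows from purity of the Brauer group (\S\ref{sec:inj}).
\item[(ii)] Moduli spaces of twisted sheaves provide the models (\S\ref{sec:models}).
\item[(iii)] A torsor with a $K$-trivial model is \'etale locally trivial in codimension one (\S\S\ref{sec:vol}--\ref{sec:wild}).
\item[(iv)] The locally trivial torsors are computed cohomologically (\S\ref{sec:surj}).
\end{enumerate}

The main point is (iii). For Lagrangian fibrations of smooth complex hyperk\"ahler manifolds, multiple fibres in codimension one were excluded by Kim, Oguiso and Shinder \cite{KOS}, see also \cite{Kim2}, and by Kamenova and Verbitsky \cite{KV}. Their methods belong to characteristic zero. For $p>0$ one must also rule out wild fibres, and divisors that have multiplicity one but are inseparable over their image. Nor can one rely on semistable reduction: every tangent plane section of the Fermat quartic in characteristic three has a triple point.

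We compare the torsor with the Hilbert scheme $S^{[g]}$ by integration over $\FF_q((t))$ and deduce that it is trivial along generic arcs. We then show that generic arcs detect its ramification. The fibrewise comparison of volumes of torsors is taken from Groechenig--Wyss--Ziegler \cite{GWZ}. Testing wild ramification on arcs is in the spirit of Kato \cite{Kato}, Borger \cite{Bor}, Bright--Newton \cite{BN} and Krishna--Majumder \cite{KM}. Part (iv) follows the pattern of \cite{BrauerIII,DG,HM2}. Over $\CC$, a related argument for families with integral fibres in codimension two appears in \cite[\S6]{Betti}.

\section{Review: Linear systems on K3 surfaces}
In this section $k$ is algebraically closed. The facts collected here are familiar over $\CC$. We give proofs that work for all $p$, including $p=2$.

\subsection{Non-integral curves}
An integral curve $C\subset S$ has $\dim|C|=C^2/2+1$. If $C^2\geq0$, then $|C|$ is base point free, because $H^1(S,\ko_S)=0$ and $\omega_C$ is globally generated. In particular, $\rho\colon\kc\to S$ is a $\PP^{g-1}$-bundle. A general canonical divisor on a smooth curve is reduced. Hence a general pencil in $|h|$ has $2g-2$ distinct base points, and these are smooth points of all its members.

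\begin{lem}\label{lem:linsys}
{\rm (i)} If $h=D_1+D_2$ with $D_i$ effective and non-zero, then $(D_1.D_2)\geq2$.

{\rm (ii)} The locus of non-integral curves has at most one component $\Delta\subset B$ of codimension one. If $\Delta$ exists, it is the image of $\tilde\Delta\coloneqq|h_1|\times|h_2|$, where $h=h_1+h_2$ and either
\begin{enumerate}
\item[(a)] $h_1^2=0$, $(h.h_1)=2$, $g\geq3$ and $h$ is not exceptional, or
\item[(b)] $h_1=h_2$ and $h$ is exceptional.
\end{enumerate}
It is not a hyperplane, and its general point is a union of integral curves $C_i\in|h_i|$ meeting transversally in two points. Every curve in $|h_1|$ is reduced and its components have positive degree with respect to $h_2$.

{\rm (iii)} The curves without a reduced component have codimension at least three in $B$.
\end{lem}

\begin{proof}
(i) Let $a=(h.D_1)\leq b=(h.D_2)$. The Hodge index theorem gives $(D_1.D_2)\geq ab/(a+b)\geq a/2$. If $(D_1.D_2)=1$, then $D_1^2=a-1$ is even, so $a=1$ and $D_1^2=0$. But a curve of degree one is mapped isomorphically onto a line by $|h|$, and so has square $-2$.

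(ii) Write a non-integral curve as $C_1+\dots+C_r$ with $C_j$ integral, allowing repetitions. By (i),
\begin{equation}\label{eq:dim}
\textstyle\sum_j\dim|C_j|=g-1-\frac12\sum_j\big((C_j.h-C_j)-2\big)\leq g-1 .
\end{equation}
We claim that there is at most one unordered decomposition $h=h_1+h_2$ with $(h_1.h_2)=2$ and $(h.h_i)>0$, and that it is of type (a) or (b). Indeed, $h_i^2\geq0$ and $h_1^2h_2^2\leq4$. So either (b) holds, or one summand $e$ satisfies $e^2=0$ and $(h.e)=2$. No $(-2)$-class is orthogonal to $h$. Applied to $h-e$ and $h/2-2e$, this shows that $e$ cannot exist if $g=2$ or $h$ is exceptional. For a second such class $e'$, it shows $(e.e')\geq2$, and then $(e+e')^2h^2\leq16$ forces $h=e+e'$. This proves the claim.

So equality in (\ref{eq:dim}) means that each $C_j$ has class $h_1$ or $h_2$, whence $r=2$. The map $\tilde\Delta\to\Delta$ is unramified where $C_1,C_2$ have no common component. In case (a) it is birational and $\deg\Delta=g-1\geq2$. In case (b), $S$ is a double plane, $B$ is the space of conics and $\Delta$ is the cubic of line pairs. Thus two general points $C_1+C_2$ and $C_1'+C_2'$ of $\Delta$ span a general pencil, and so $C_1\cap C_2'$ is reduced.

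A non-reduced curve in $|h_1|$ would be $2\Gamma$ with $\Gamma$ of degree one for $h$ in case (a), and for $h_1$ in case (b). Then $\Gamma^2=-2$, which is absurd. Finally, $h_2$ is ample in case (b), and in case (a) it has the same degree as $h$ on components of curves in $|h_1|$.

(iii) A $d$-dimensional family of such curves has $2d\leq\sum_j\dim|C_j|$. If equality holds in (\ref{eq:dim}), we are in case (b) with $g=5$ and $d\leq2$. Otherwise $g-d\geq g/2+1$, which suffices for $g\geq3$. For $g=2$ all curves are reduced.
\end{proof}

In both cases (a) and (b) the curve $\kc_\eta$ is hyperelliptic of genus at least three. So $\Delta$ does not exist if $h$ is very ample or $h^2=2$.

\subsection{Via the Hilbert scheme}\label{sec:hilb}
A general subscheme $\xi\subset S$ of length $g$ lies on a unique curve in $|h|$. This defines $\psi\colon S^{[g]}\dashrightarrow B$ and identifies the function fields of $S^{[g]}$ and $\Pic^g(\kc_\eta)$.

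\begin{lem}\label{lem:hilb}
The map $\psi$ is a smooth morphism on an open subset $H\subset S^{[g]}$ whose complement has codimension at least two.
\end{lem}

\begin{proof}
Suppose that $\xi$ lies on a unique curve $C\in|h|$ and in its smooth locus. Then near $\xi$ the variety $S^{[g]}$ is the relative Hilbert scheme of $\pi$, which is smooth over $B$ at $(C,\xi)$. We check this condition at the general point of every prime divisor.

The base points of a general pencil impose exactly $g-1$ conditions on $|h|$. Hence the curves through $g-1$ general points $x_1,\dots,x_{g-1}$ form a general pencil. By Lemma \ref{lem:linsys} all its members are reduced, so they have only finitely many singular points altogether. A prime divisor in $S^g$ dominates $S^{g-1}$ under one of the projections. Therefore, the general point of a prime divisor in $S^{[g]}$ is obtained from general $x_1,\dots,x_{g-1}$ by adding either a general point of some curve or a general tangent direction at $x_{g-1}$. In both cases the condition holds.
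\end{proof}

The canonical bundle of $S^{[g]}$ is trivial; for $p>0$ this follows by lifting $S$. Fix a generator $\Omega$. It is regular on every smooth birational model, in particular along $\Pic^g(\kc_\eta)$. So it is translation invariant there, i.e.\ an element of $\omega_{K/k}\otimes\det{\rm Lie}(J)^\vee$. It therefore defines a $2g$-form, again called $\Omega$, on the total space of every $J$-torsor.

\section{The Tate--{\v{S}}afarevi{\v{c}} group over a field}
Now $k$ is arbitrary. Cohomology is \'etale unless stated otherwise. We use the following facts, for a smooth $k$-variety $Y$ and an open immersion $j\colon Y\setminus Z\to Y$.
\begin{enumerate}
\item[(B1)] If $\codim\, Z\geq2$, then $j_*\GG_m=\GG_m$ and $R^1j_*\GG_m=R^2j_*\GG_m=0$ \cite{Ces}. So restriction is bijective on $H^i(~,\GG_m)$ for $i\leq2$ and injective for $i=3$.
\item[(B2)] If $\codim\, Z\geq3$, it is also surjective for $i=3$. Indeed, $H^4_Z(Y,\GG_m)$ is torsion. Its $\ell$-torsion is a quotient of $H^4_Z(Y,\mu_\ell)=0$ for $\ell\neq p$, and its $p$-torsion is a quotient of $H^3_Z(Y,\GG_m/p)$. The latter vanishes by stratifying $Z$ and using purity for $\GG_m/p=\Omega^1_{\log}$: its local cohomology sheaves along a regular subscheme of codimension $c\geq2$ vanish in degrees $\leq c$, see \cite{Gros} and \cite[\S3]{Shiho}.
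\item[(B3)] For the projectivisation $P\to Y$ of a vector bundle of rank at least two, $H^i(P,\GG_m)=H^i(Y,\GG_m)\oplus H^{i-1}(Y,\ZZ)$. This follows from the projective bundle formulae for $\mu_\ell$ and $\Omega^1_{\log}$ \cite{Gros}.
\item[(B4)] $R^2\pi_*\GG_m=0$. Indeed, an Azumaya algebra splits on a proper curve over a separably closed field \cite[Cor.\ 5.8]{BrauerIII}. The splitting deforms without obstruction, and Grothendieck's existence theorem and Artin approximation extend it over the strict henselisation of the base.
\end{enumerate}

\subsection{Cohomological definition}
Let $\ka$ be an Azumaya algebra of degree $n$. We call an $\ka$-module \emph{invertible} if it is locally free of rank $n$. The \emph{degree} of an invertible module $F$ on a curve is $\deg(F)/n$.

Following \cite[\S2]{HM1}, the special Brauer group $\SBr(S)$ consists of the Azumaya algebras on $S$ up to Morita equivalences whose bimodule has ${\rm c}_1=0$. It is isomorphic to $\varinjlim H^2_{\rm fppf}(S,\mu_n)$. It is an extension of $\Br(S)$ by $\Pic(S)\otimes\QQ/\ZZ$, where $\kend(V)$ corresponds to ${\rm c}_1(V)/\rk(V)$.

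Let $\alpha=[\ka]$. By (B4), the invertible $\rho^*\ka$-modules define a torsor $\PPic_\alpha$ under $\PPic\coloneqq R^1\pi_*\GG_m$. Their degrees on the geometric generic curve form a class $(\alpha.h)\in\QQ/\ZZ$, and $\SBr(S,h)$ is the subgroup on which it vanishes. We write $\PPic^{[0]}$ and $\PPic^{[0]}_\alpha$ for the parts of total degree zero. For $\alpha\in\SBr(S,h)$ the second is a torsor under the first over the locus of geometrically reduced curves, with generic fibre $\Pic^0_\alpha(\kc_\eta)$. This torsor depends only on the image of $\alpha$ in
$$\Sha(S,h)\coloneqq\SBr(S,h)\big/\big(\Br(k)+h^\perp\otimes\QQ/\ZZ\big),\qquad h^\perp\subset\Pic(S),$$
and is additive in $\alpha$. For $k=\CC$ this is the group of \cite{HM1,HM2}.

The kernel of the surjection $\Sha(S,h)\to\Br(S)/\Br(k)$ consists of the classes $\varepsilon_d=[\kend(V)]$ with $({\rm c}_1(V).h)=-d\cdot\rk(V)$, $d\in\ZZ$. The torsor of $\varepsilon_d$ is $\Pic^d(\kc_\eta)$.

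\subsection{Via unramified torsors}
A $J$-torsor is \emph{unramified} along a prime divisor $D\subset B$ if it has a point over the fraction field of the strict henselisation of $\ko_{B,D}$. It is unramified if this holds for all $D$. The condition does not change when $k$ is replaced by $k^s$.

Call an open set $U\subset B$ \emph{admissible} if its complement has codimension at least two, the curves over $U\setminus\Delta$ are geometrically integral, and over $U\cap\Delta$ the map $\tilde\Delta\to\Delta$ is \'etale and the curves are like the general one in Lemma \ref{lem:linsys}\,(ii). On such a $U$ there is an exact sequence
\begin{equation}\label{eq:E}
0\to\ke\to\PPic^{[0]}\to\eta_*J\to0,
\end{equation}
and similarly for $\PPic$. Here $\ke$ is the sheaf of vertical divisors modulo pull-backs from the base. Surjectivity holds because $\pi$ has \'etale local sections over $U$ and line bundles extend on the regular scheme $\kc$.

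If $\Delta$ does not exist, then $\ke=0$. Otherwise, over $k^s$, it is the constant sheaf $\ZZ$ on $U\cap\Delta$ in case (a), and its twist $\ZZ^-$ by the double cover $\tilde\Delta\to\Delta$ in case (b).

The group $H^1(U,\eta_*J)\subset H^1(K,J)$ consists of the torsors that are trivial \'etale locally on $U$. Local triviality is an open condition. So the unramified torsors form the union of these groups over all admissible $U$, and they include all $\Pic^0_\alpha(\kc_\eta)$.

\section{Injectivity}\label{sec:inj}
We first determine which classes give trivial torsors over $U$, and then pass to the generic point.

\subsection{Sections over an admissible open set}
\begin{prop}\label{prop:inj}
Let $U$ be admissible and $\alpha=[\ka]$. After tensoring $\ka$ with a suitable central simple $k$-algebra, any given section of $\PPic_\alpha$ over $U$ comes from an invertible $\ka$-module on $S$, which is unique up to isomorphism. In particular, $\Sha(S,h)\to H^1(U,\PPic^{[0]})$ is injective.
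\end{prop}

\begin{proof}
The obstruction to representing the section by an invertible module on $\kc_U$ lies in $\Br(U)$. By (B1) and (B3) this group is $\Br(k)$, so we can remove the obstruction. The module extends to an invertible module on the regular scheme $\kc$, by taking the reflexive hull of a coherent extension. After a twist by some $\pi^*\ko(a)$ it is trivial on the fibres of $\rho$, and so it descends to an invertible module $V$ on $S$. Uniqueness follows from $\Pic(\kc_U)=\Pic(S)\oplus\ZZ\,\pi^*\ko(1)$. If the section has degree zero, then $\ka\simeq\kend(V)$ with ${\rm c}_1(V)\in h^\perp$.
\end{proof}

In particular, $H^0(U,\PPic)=\Pic(S_{k^s})^{{\rm Gal}(k^s/k)}$. Let $m>0$ generate the group of degrees of these classes with respect to $h$. We obtain the exact sequence
\begin{equation}\label{eq:ext}
0\to\ZZ/m\ZZ\to\Sha(S,h)\to\Br(S)/\Br(k)\to0 .
\end{equation}

\subsection{Passing to the generic point}
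\begin{cor}\label{cor:inj}
Let $k$ be separably closed. If $h$ is not exceptional, then every $K$-point of $\Pic^0_\alpha(\kc_\eta)$ comes from an invertible $\ka$-module on $S$, and $\Sha(S,h)\to H^1(K,J)$ is injective. If $h=2h_0$ is exceptional, the kernel is generated by $\varepsilon_2$. It has order two if $m=4$ and is trivial if $m=2$.
\end{cor}

\begin{proof}
The local extensions of a $K$-point to sections over $U$ form an $\ke$-torsor. If $h$ is not exceptional, then $H^1(U,\ke)=0$ and Proposition \ref{prop:inj} applies.

In the exceptional case $H^0(U,\ke)=0$ and $H^1(U,\ke)=\ZZ/2\ZZ$. The curve $\kc_\eta$ is a double cover of a conic. Its $g^1_2$ is a $K$-point of $\Pic^2(\kc_\eta)$ whose double is the restriction of $h_0$. It does not extend over $U$, since $h_0$ is not divisible by two. Its $\ke$-torsor thus generates $H^1(U,\ke)$, and it maps to $\varepsilon_2$ in $H^1(U,\PPic^{[0]})$. Conclude by (\ref{eq:E}) and (\ref{eq:ext}).
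\end{proof}

\section{The image}
We construct models, show that only unramified torsors can have one, and finally determine the unramified torsors.

\subsection{Symplectic models}\label{sec:models}
Let $\ka$ be of degree $n$ with class $\alpha\in\SBr(S,h)$. A pure one-dimensional $\ka$-module $F$ has a support divisor $D_F$, defined \'etale locally as the Fitting support of the Morita equivalent sheaf. For $\gamma\in h^\perp\otimes\QQ$ put
$$d_\gamma(F)\coloneqq\chi(F)/n+(h.D_F)/2+(\gamma.D_F),\qquad d\coloneqq d_0 .$$
Replacing $\ka$ by $\ka\otimes\kend(V)$ with ${\rm c}_1(V)/\rk(V)=\gamma$ turns $d_\gamma$ into $d$. It does not change the class in $\Sha(S,h)$.

\begin{prop}\label{prop:model}
Over any field, $A=\Pic^0_\alpha(\kc_\eta)$ has a symplectic model. If $k$ is separably closed and $h$ is primitive, it has a hyperk\"ahler model.
\end{prop}

\begin{proof}
Consider the modules $F$ with $D_F\in|h|$ and $d(F)=0$. Such a module is Gieseker semistable with respect to $h$ if $d(F')\leq0$ for all submodules $F'$. By Simpson and Langer \cite[Thm.\ 1.1]{Langer}, applied to the filtered algebra $\ko_S\subset\ka$, the semistable modules have a quasi-projective coarse moduli space $M$. This holds in any characteristic and also over a complete discrete valuation ring. The space is proper by Langton's argument \cite[\S2.B]{HL}. The generic fibre of the support map $M\to B$ is $A$. Let $X$ be the normalisation of its closure.

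By Riemann--Roch and Serre duality, a stable one-dimensional module $G$ has $\dim\Ext^1_\ka(G,G)=D_G^2+2$. So the tangent space of $M$ at a stable point has dimension $2g$, and $M$ is smooth at the stable points in the closure of $A$. The other geometric points of $M$ are sums $G_1\oplus\dots\oplus G_r$ of $r\geq2$ stable modules. By Lemma \ref{lem:linsys}\,(i) they form a locus of dimension at most
$$\textstyle\sum_j(D_{G_j}^2+2)\leq\sum_j(h.D_{G_j})=2g-2 .$$
Hence $X$ is smooth in codimension one and, being normal, geometrically normal.

On the stable locus, Serre duality on $\Ext^1_\ka(F,F)$ gives a non-degenerate bilinear form on the tangent bundle. It vanishes on the tangent spaces $H^1(C,\ko_C)$ of the general fibre, as $H^2(C,\ko_C)=0$. For $p=0$ it is Mukai's form, which is alternating and closed \cite{Yosh}. For $p>0$, Bragg's theorem \cite[Thm.\ 1.1]{Bragg} lifts $S_{\bar k}$, together with $h$ and a class in flat $H^2(\mu_n)$ representing $\alpha$, to a discrete valuation ring $R$ of characteristic zero. We may take $R$ complete. The twisted Picard scheme of the smooth curves of the lift is smooth over $R$, so both properties specialise. The form extends to the smooth locus of $X$ and remains non-degenerate, as its Pfaffian has no zeros in codimension one.

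Now let $k$ be separably closed and $h$ primitive. There are finitely many classes $D\neq0,h$ with $D$ and $h-D$ effective, and none is proportional to $h$. Choose $\gamma$ with $(\gamma.D)\notin\frac1{2n}\ZZ$ for all of them. For $d_\gamma$ semistability then implies stability, so the resulting $X$ is smooth. For $p=0$ it is hyperk\"ahler of ${\rm K3}^{[g]}$-type, see \cite{Yosh} and \cite[\S6]{BM}. For $p>0$, lift as above and take the closure of the twisted Picard scheme in the moduli space over $R$. It is flat and projective and consists of stable modules. The bound on tangent spaces shows that it is smooth over $R$, so it is the required lift of $X_{\bar k}$.
\end{proof}

Over a non-closed field we also need models for torsors that only become twisted Picard varieties over $k^s$.

\begin{prop}\label{prop:descent}
Let $h$ be not exceptional and let $A$ be a $J$-torsor such that $A_{k^s}$ comes from $\Sha(S_{k^s},h)$. Then $A$ has a symplectic model over $k$.
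\end{prop}

\begin{proof}
An isomorphism between the torsors of $\alpha_1$ and $\alpha_2$ is a rational point of the torsor of $\alpha_2-\alpha_1$. By Corollary \ref{cor:inj}, over $k^s$ it is induced by a Morita bimodule on the surface. The bimodule is unique up to $\Lambda\coloneqq H^0(U_{k^s},\ke)\subset\Pic(S_{k^s})$.

Let $k'/k$ be a sufficiently large finite Galois extension, with group $G$. Then $A_{k'}$ is the torsor of an algebra $\ka$ on $S_{k'}$. The action of each $\sigma\in G$ on $A_{k'}$ is induced by a self-equivalence $\Phi_\sigma=P_\sigma\otimes\sigma^*(~)$ of the category of pure one-dimensional $\ka$-modules. If $\Delta$ does not exist, then $\Lambda=0$, and the $\Phi_\sigma$ form an action of $G$ up to isomorphism of functors.

In case (a) we have $\Lambda\simeq\ZZ$, and we obtain such an action by allowing contravariant functors. Let $\iota$ be the covering involution of $S$ defined by $|h|$. It acts as $-1$ on $J$. It preserves the members of $|h_1|$, so it acts trivially on $\Lambda$. Hence $F\mapsto\iota^*\mathcal{E}xt^1(F,\ko(-h))$ induces an isomorphism of $J$-torsors. Composing with a bimodule, we get a contravariant self-equivalence $\Psi$ that is the identity on $A_{k'}$. Conjugation by $\Psi$ is $-1$ on $\Lambda$. As $\Psi^2\in\Lambda$ commutes with $\Psi$, it is trivial.

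So $\Lambda$, $\Psi$ and the $\Phi_\sigma$ generate an extension of $G$ by the infinite dihedral group $\Lambda\rtimes\langle\Psi\rangle$. The dihedral group acts simply transitively by conjugation on its unordered pairs of generating involutions. The stabiliser of one such pair therefore maps isomorphically onto $G$ and gives the desired action.

In both cases $G$ acts on the affine space of the functions $d_\gamma$ by $d_\gamma\mapsto\pm d_\gamma\circ\Phi$, with the minus sign for contravariant $\Phi$. Averaging gives a fixed point, which we may assume to be $d$. Then $G$ preserves semistability. It acts on the model $X$ over $k'$ from Proposition \ref{prop:model}, extending its action on $A_{k'}$. As $X$ is projective, it descends to $k$. So does the two-form, because the $\Phi_\sigma$ respect the Serre pairing with values in $H^2(S,\ko_S)\otimes k'$.
\end{proof}

\subsection{Volumes}\label{sec:vol}
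In this subsection $k$ is algebraically closed. Let $A$ be any $J$-torsor. Let $X$ be a smooth variety, not necessarily proper, with the same function field as $A$ and such that $f\colon X\to B$ is a morphism. Let $E\subset X$ be a prime divisor. We write $\kl_n(~)$ for the scheme of $n$-jets, and $V_n\subset\kl_n(B)$ for the closure of the image of $\kl_n(X)|_E$.

\begin{prop}\label{prop:vol}
Assume that $h$ is primitive or that $f(E)$ has codimension at most one. Then, for all $n$,
$${\rm ord}_E(\Omega)+1\geq\min\{2,\codim\,V_n\}.$$
\end{prop}

\begin{proof}
Put $e={\rm ord}_E(\Omega)$. Shrinking $X$, we may assume that $E$ is smooth and ${\rm div}(\Omega)=eE$. By assumption, the multiplicities of the components of a general curve in $f(E)$ are coprime, so this curve carries a line bundle of degree one. The line bundle extends to $\kc\times_BB'$ for an \'etale neighbourhood $B'\to B$. Let $E'$ be a component of $E\times_BB'$.

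Extend $J$, $A$, $P\coloneqq\Pic^g(\kc_\eta)$ and $\Omega$ over a dense open set $B^\circ\subset B$. Spread all these data, together with $V_n$, $H\subset S^{[g]}$ and the birational identifications, out over a finitely generated subring of $k$. Then specialise to a general closed point. Smoothness, geometric irreducibility, dimensions and the number $e$ are preserved. We may thus work over $\FF_q$, and let $q$ tend to infinity through finite extensions.

Put $O=\FF_q[[t]]$ and $F=\FF_q((t))$. The form $\Omega$ defines measures on $F$-points, for which proper subvarieties are null sets and Fubini's theorem holds along smooth morphisms, see \cite{Weil,GWZ}. Let $T\subset X(O)$ be the set of arcs that are transversal to $E$ and reduce into the image of $E'(\FF_q)$. By the Lang--Weil estimate,
$$\vol(T)\geq c\,q^{-1-e}$$
with $c>0$ independent of $q$. After removing a null set, $T$ is an open subset of $A(F)$, and $f(T)\subset B^\circ(F)$ is open.

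For $b\in f(T)$ the fibre $A_b$ has an $F$-point. So does $P_b$, because $b$ lifts to $B'(O)$ by Hensel's lemma. Both are thus isomorphic to $J_b$, compatibly with the invariant forms, and have the same volume. By Fubini,
$$\vol(T)\leq\vol\{\,y\in S^{[g]}(O)\mid\psi(y)\in f(T)\,\}.$$
Here we use that $P(F)$ and $S^{[g]}(F)=S^{[g]}(O)$ agree up to null sets.

Now $\Omega$ is a volume form on $S^{[g]}$. So the points reducing into the complement of $H$ have volume $O(q^{-2})$. The $n$-jets of the remaining $y$ lie in the preimage of $V_n$ under the smooth map $\kl_n(H)\to\kl_n(B)$. These $y$ have volume $O(q^{-\codim\,V_n})$. Comparing exponents proves the claim.
\end{proof}

\subsection{Wild ramification}\label{sec:wild}
We keep $k$ algebraically closed until Corollary \ref{cor:unram}. For a prime divisor $W$ in a smooth variety $Y$, the arcs centred on $W$ form an irreducible scheme. Let $\kappa_W$ be the perfect closure of its function field, and let
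$$\gamma_W\colon\Spec\,\kappa_W[[s]]\to Y$$
be the \emph{generic arc}. It is transversal to $W$ and embeds $k(Y)$ into $\kappa_W((s))$.

Recall that a Brauer class over $\kappa((t))$ is \emph{tame} if an unramified extension splits it. A tame class is unramified exactly if its residue in $H^1(\kappa,\QQ/\ZZ)$ vanishes. For $p=0$ all classes are tame, and for $p>0$ the quotient by the tame classes is $p$-primary.

For a regular $\FF_p$-algebra $O$ with a finite $p$-basis and trivial Picard group, the sequence $0\to\GG_m/p\to Z^1\to\Omega^1\to0$ gives
\begin{equation}\label{eq:forms}
\Br(O)[p]\simeq\Omega^1_O/({\sf C}-1)Z^1_O .
\end{equation}
Here $Z^1$ denotes closed forms and ${\sf C}$ is the Cartier operator. The form $a\,db/b$ corresponds to the cyclic algebra $[a,b)$, cf.\ \cite[\S9.2]{GS}. Over $\kappa((t))$, forms with at most a logarithmic pole are therefore tame. For perfect $\kappa$, the residue of the class of any form $\theta$ is ${\rm Res}(\theta)\in\kappa/\{z^p-z\}$, cf.\ \cite[Ch.\ XIV, \S5]{Serre}.

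The next lemma is a version for generic arcs of the comparison between evaluation and Kato's filtration in \cite{BN,KM}.

\begin{lem}\label{lem:arc}
If $\beta\in\Br(k(Y))$ and $\gamma_W^*\beta$ is unramified, then $\beta$ is unramified along $W$.
\end{lem}

\begin{proof}
Choose \'etale coordinates $(x_1,\dots,x_r,t)$ with $W=\{t=0\}$. They identify the completion of $k(Y)$ with $\kappa((t))$, where $\kappa=k(W)$, and we may work there. With $t$ as parameter, the generic arc is $x(t)=x+\sum_{j\geq1}v_jt^j$. The field $\kappa_W$ is the perfect closure of a rational function field over $\kappa$, and the entries of the vectors $v_j$ are among its variables. In particular, $H^1(\kappa,\QQ/\ZZ)$ injects into $H^1(\kappa_W,\QQ/\ZZ)$, which settles the tame case.

Suppose $\beta$ is a counterexample. Passing to a multiple, we may assume that $\beta$ is not tame and $p\beta$ is unramified. Since $\Br(\kappa)$ is $p$-divisible, we may subtract an unramified class and assume $p\beta=0$. Represent $\beta$ by
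$$\textstyle\theta=\sum_{i\leq n}t^{-i}(\omega_i+a_i\,dt/t),\qquad\omega_i\in\Omega^1_\kappa,\ a_i\in\kappa,$$
with $n\geq1$ minimal. The leading term is not closed, for otherwise ${\sf C}$ would lower its pole order. Thus $d\omega_n$ and $\lambda\coloneqq da_n+n\,\omega_n$ are not both zero.

The residue $Q={\rm Res}(\gamma_W^*\theta)$ is a polynomial over $\kappa$ in $v_1,\dots,v_n$. If $v_j$ is given weight $j$, then the $i$-th term of $\theta$ contributes the part of weight $i$. By assumption $Q=z^p-z$ with $z\in\kappa_W$. Being separable and integral over the polynomial ring, $z$ is a polynomial. So if $v_j$ occurs in $Q$, the part of $Q$ of top degree in $v_j$ is a $p$-th power.

The only term of $Q$ involving $v_n$ is $\lambda(v_n)$, so $\lambda=0$. Then $d\omega_n\neq0$ and $n\,d\omega_n=0$, whence $p\mid n$ and $da_n=0$. Applying ${\sf C}$ to the closed form $a_nt^{-n}dt/t$, we may assume $a_n=0$. Write $\omega_n=\sum c_\mu dx_\mu$. If $n\geq3$, the terms of weight $n$ involving $v_{n-1}$ are
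$$\textstyle\sum_{\mu,\nu}\partial_\nu c_\mu\,\big(v_{n-1}^\nu v_1^\mu+(n-1)v_1^\nu v_{n-1}^\mu\big)=d\omega_n(v_{n-1},v_1)\neq0 .$$
So $Q$ has degree one in $v_{n-1}$, a contradiction. If $n=p=2$, the top part of $Q$ in $v_1$ is $\sum\partial_\nu c_\mu\,v_1^\nu v_1^\mu$. It has a mixed term because $d\omega_2\neq0$, so it is not a square. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop:arc}
Let $D\subset B$ be a prime divisor. If the pull-back of a $J$-torsor $A$ along $\gamma_D$ has a point over $\kappa'((s))$ for some extension $\kappa'/\kappa_D$, then $A$ is unramified along $D$.
\end{prop}

\begin{proof}
Replace $B$ by an \'etale neighbourhood of the generic point of $D$. By Lemma \ref{lem:linsys} we may assume that $\pi^{-1}(D)$ has one component $W_1$ or two components $W_1,W_2$, with geometrically integral fibres over $D$. We may also assume that $\pi$ has sections $\sigma_i$ meeting $W_i$. Then $H^1(K,J)\simeq\Br(\kc_\eta)/\Br(K)$, compatibly with field extensions. Let $\beta_i\in\Br(\kc_\eta)$ be the representative of $A$ with $\sigma_i^*\beta_i=0$.\smallskip

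(i) \emph{The class $\beta_i$ is unramified along $W_i$.} Since $\kappa_D$ is perfect, $\kappa'/\kappa_D$ is separable. By N\'eron's smoothening process \cite[\S3.6]{BLR}, we may therefore take $\kappa'/\kappa_D$ finite. Let $Y$ be the smooth locus of $\gamma_D^*\kc$ over $\kappa_D[[s]]$, with the other component removed if there is one. Let $Y_0$ be its closed fibre.

The pull-back of $\beta_i$ to the generic fibre of $Y$ vanishes over $\kappa'((s))$. So it is \'etale locally trivial on $Y$, and it has a residue in $H^1(Y_0,\QQ/\ZZ)$ that is killed by $\kappa'$. As $Y_0$ is geometrically connected, the residue comes from $\kappa_D$. Evaluating at $\sigma_i$ shows that it is zero. Thus the pull-back of $\beta_i$ lies in $\Br(Y)$. Since $\pi$ is generically smooth along $W_i$, the arc $\gamma_{W_i}$ lies over $\gamma_D$ and factors through $Y$. Lemma \ref{lem:arc} now applies.\smallskip

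Let $R$ be the strict henselisation of $\ko_{B,D}$. By (B4), $\Br(\kc_R)=0$. This finishes the proof if there is only one component. If there are two, it remains to prove the following.\smallskip

(ii) \emph{The class $b=\beta_1-\beta_2\in\Br({\rm Frac}\,R)$ vanishes.} This group embeds into $\Br(\kappa((t)))$, where $\kappa=k(D)^s$. It is zero for $p=0$ and $p$-primary otherwise. Suppose $b\neq0$. Multiplying $\beta_1,\beta_2$ by the same integer, we may assume that $b$ has order $p$. Then $p\beta_1=p\beta_2$ lies in $\Br(\kc_R)=0$.

The completed local ring of $\kc_R$ at a point of $W_1\cap W_2$ is $O=\kappa[[v,w]]$, with $t=vw$ and $W_2=\{v=0\}$. By (i) and (\ref{eq:forms}), the classes $\beta_1$, $\beta_2$, $b$ are represented by forms $\theta_1$, $\theta_2$, $\theta$ on $O[1/v]$, $O[1/w]$, $\kappa((t))$, respectively. They satisfy
$$\theta=\theta_1-\theta_2+({\sf C}-1)\zeta$$
for a closed form $\zeta$ on $O[1/vw]$.

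Expand all forms in terms of $\Omega^1_\kappa$, $dv/v$ and $dw/w$. Keep only the monomials $v^iw^i=t^i$, and substitute $dv/v\mapsto dt/t$ and $dw/w\mapsto0$. This operation commutes with $d$ and ${\sf C}$ and fixes $\theta$. It sends $\theta_1$ and $\theta_2$ to forms with at most a logarithmic pole. So $b$ is tame, and hence zero, as $\kappa$ is separably closed.
\end{proof}

\begin{cor}\label{cor:unram}
Over any field $k$, a $J$-torsor $A$ with a $K$-trivial model $X$ is unramified. If $h$ is primitive over $k^s$, the same holds when $f\colon X\dashrightarrow B$ is only a rational map.
\end{cor}

\begin{proof}
We first work over $\bar k$, where $K_X=\sum{\rm ord}_E(\Omega)\,E$. Fix a prime divisor $D\subset B$. We claim that some prime divisor $E\subset X$ satisfies the hypothesis of Proposition \ref{prop:vol} and has $f(E)\subset D$ and ${\rm ord}_E(\Omega)=0$.

If $E$ dominates $B$, its valuation has a centre on the smooth proper $K$-variety $A$, so ${\rm ord}_E(\Omega)\geq0$. For the other $E$ covered by Proposition \ref{prop:vol}, the same inequality follows from $\codim\,V_n\geq1$. Let $\Theta$ be ample on $X$.

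If $f$ is a morphism, intersect $K_X$ with $f^*\ko(1)^{g-1}\cdot\Theta^g$. This class is positive on $E$ if $\codim\,f(E)\leq1$, and zero otherwise. So ${\rm ord}_E(\Omega)=0$ for every $E$ dominating $D$. If $h$ is primitive, then $K_X$ is effective, hence zero. In that case take a non-constant function on $B$ with poles only along $D$, and let $E$ be one of its poles on $X$. The claim is proved.

By Proposition \ref{prop:vol}, $V_n=\kl_n(B)|_D$ for all $n$. So $f$ maps $\gamma_E$ to $\gamma_D$, and $\gamma_E$ gives a point of $A$ over $\kappa_E((s))$. By Proposition \ref{prop:arc}, $A_{\bar k}$ is unramified along $D$.

To cover imperfect fields, we show that $f$ is generically smooth along $E$. Over an \'etale neighbourhood $B'$ of the generic point of $D$, the torsors $A_{\bar k}$ and $\Pic^g(\kc_\eta)$ are isomorphic. So $X\times_BB'$ and $H\times_BB'$ have the same function field and the same form $\Omega$. Let $v'$ be the valuation of a divisor over $E$, and let $v$ be its restriction to the function field of $S^{[g]}$. Then $\ko_{v'}$ is a localisation of $\ko_v\otimes_{\ko_B}\ko_{B'}$, hence essentially \'etale over $\ko_v$. Thus $v$ is divisorial and ${\rm ord}_v(\Omega)=0$.

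Exceptional divisors over a smooth variety have positive discrepancy. So $v$ is a divisor on $S^{[g]}$, and $\ko_v$ is essentially smooth over $B$ by Lemma \ref{lem:hilb}. The same then holds for $\ko_{v'}$ and for $\ko_{X,E}$.

Back over $k$, the smooth locus of $f$ therefore meets the fibre over each point of codimension one. This gives a section over the strict henselisation, and a point of $A$ by the Lang--Nishimura lemma.
\end{proof}

\subsection{Surjectivity}\label{sec:surj}
It remains to compute $H^1(U,\eta_*J)$ for admissible $U$. We first remove the sheaf $\ke$.

\begin{lem}\label{lem:lift}
If $k$ is separably closed, then $H^1(U,\PPic^{[0]})\to H^1(U,\eta_*J)$ is surjective.
\end{lem}

\begin{proof}
We may assume that $\Delta$ exists. By (\ref{eq:E}) it suffices to show that a class $\chi\in H^2(U,\ke)$ that dies in $H^2(U,\PPic)$ is zero. For this we may pass to $\bar k$. Pull-back to $\tilde\Delta_U$ is injective on $H^2(U,\ke)$; in case (b) this uses $H^2(\ZZ/2\ZZ,\ZZ^-)=0$. So we view $\chi$ as a character in $H^2(\tilde\Delta_U,\ZZ)=H^1(\tilde\Delta_U,\QQ/\ZZ)$, and write $\chi(C_1,C_2)$ for its pull-back to a point.

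Consider the irreducible variety
$$I=\{(x,C_1,C_2)\in S\times|h_1|\times|h_2|\mid x\in C_1\cap C_2\}.$$
Let $((x,C_1,C_2'),(y,C_1',C_2))$ be the generic point of $I\times I$, with residue field $F$. The curves $C=C_1+C_2$ and $C'=C_1'+C_2'$ span a general pencil $\ell\subset U_F$. Its base points $x,y$ are sections of $\kc_\ell\to\ell$. We claim that
\begin{equation}\label{eq:rec}
\chi(C_1,C_2)=\chi(C_1',C_2')\quad\text{in }H^2(F,\ZZ).
\end{equation}

Line bundles $N$ with an isomorphism $x^*N\simeq y^*N$ form an extension of $\PPic$ by $\GG_m$ on $\ell$. Its restriction to $\ke$ is the pull-back of the divisor sequence of $\ell$ along $x^*-y^*\colon\ke\to\kdiv$. So $(x^*-y^*)\chi\in H^2(\ell,\kdiv)$ dies in $H^3(\ell,\GG_m)$. The degree map $H^2(\ell,\kdiv)\to H^2(F,\ZZ)$ factors through this group, so the degree of $(x^*-y^*)\chi$ vanishes.

Only the members on which $x$ and $y$ lie on different components contribute to the degree. In case (a), any further reducible member contains a third fibre of $|h_1|$, which misses $x$ and $y$. In case (b), the third line pair of the pencil of conics has a line through the images of both $x$ and $y$. So only $C$ and $C'$ contribute, with opposite signs, which proves (\ref{eq:rec}).

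Now fix a general closed point $(y,C_1',C_2)$. Put $\chi_1=\chi(~,C_2)$ and $\chi_2=\chi(C_1',~)$. By (\ref{eq:rec}), ${\rm pr}_1^*\chi_1={\rm pr}_2^*\chi_2$ for the projections ${\rm pr}_i\colon I\to|h_i|$. Let $Z\subset|h_1|$ be a prime divisor and $\tilde Z$ a component of its preimage. By the last assertion of Lemma \ref{lem:linsys}\,(ii), ${\rm pr}_1$ is generically smooth along $\tilde Z$ and $\tilde Z$ dominates $|h_2|$. Hence $\chi_1$ is unramified along $Z$. Projective space is simply connected, so $\chi_1=0$. The generic fibre of ${\rm pr}_2$ is geometrically integral, so $\chi_2=0$ too. A character that is trivial on the general fibres of both projections of $|h_1|\times|h_2|$ is trivial.
\end{proof}

\begin{prop}\label{prop:leray}
For any field $k$ and any admissible $U$ there is an exact sequence, compatible with shrinking $U$,
$$0\to\Sha(S,h)\to H^1(U,\PPic^{[0]})\to H^3(k,\GG_m)\to H^3(S,\GG_m).$$
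\end{prop}

\begin{proof}
Injectivity is Proposition \ref{prop:inj}. By (B1), (B3) and (B4), the Leray spectral sequence gives an exact sequence
$$\Br(S)=\Br(\kc_U)\to H^1(U,\PPic)\to H^3(U,\GG_m)\xrightarrow{\pi^*}H^3(\kc_U,\GG_m).$$
Its first map sends $[\ka]$ to $\PPic_{[\ka]}$, up to sign. The degree $\PPic\to\ZZ$ is surjective on $U$ and $H^1(U,\ZZ)=0$. So $H^1(U,\PPic^{[0]})$ surjects onto $H^1(U,\PPic)$, with kernel generated by $\varepsilon_1$. As $\SBr(S,h)$ surjects onto $\Br(S)$, we conclude that
$$H^1(U,\PPic^{[0]})/\Sha(S,h)\simeq\ker(\pi^*).$$

Let $c\in\ker(\pi^*)$, and let $V\supset U$ be the image of the smooth locus of $\pi$. Over $V$ the map $\pi$ has \'etale local sections, so $c$ vanishes \'etale locally on $V$. By (B1) it extends to $V$. By Lemma \ref{lem:linsys}\,(iii) and (B2) it extends to $B$, and by (B1) the extension is unique and dies on $\kc$. So $\ker(\pi^*)$ is the kernel of $H^3(B,\GG_m)\to H^3(\kc,\GG_m)$. By (B3) this is the map
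$$H^3(k,\GG_m)\oplus H^2(k,\ZZ)\to H^3(S,\GG_m)\oplus H^2(S,\ZZ).$$
It is injective on the second summand, since $S$ is geometrically connected.
\end{proof}

\section{Conclusion}
We assemble the proofs and then discuss the limits of the two theorems.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:arith}}\label{sec:proof}
Let $k$ be separably closed. By Lemma \ref{lem:lift} and Proposition \ref{prop:leray}, the unramified torsors are exactly the $\Pic^0_\alpha(\kc_\eta)$. By Proposition \ref{prop:model} they have symplectic models, and hyperk\"ahler ones if $h$ is primitive. Conversely, Corollary \ref{cor:unram} shows that a torsor with a $K$-trivial model is unramified, and it also gives the birational statement. Injectivity is Corollary \ref{cor:inj}. This proves Theorem \ref{thm:main}.

Now let $k$ be arbitrary. If $A$ has a $K$-trivial model, it is unramified by Corollary \ref{cor:unram}. If it is unramified, $A_{k^s}$ comes from $\Sha(S_{k^s},h)$ by the above. In that case $A$ has a symplectic model by Proposition \ref{prop:descent}, and this model is $K$-trivial. So all these conditions are equivalent, and ${\rm WC}_{\rm sym}=\bigcup_UH^1(U,\eta_*J)$. If $h$ is very ample or $h^2=2$, then $\eta_*J=\PPic^{[0]}$ on $U$, and Proposition \ref{prop:leray} gives the exact sequence. Finally, $H^3(k,\GG_m)=0$ for finite, local and global fields, and a rational point of $S$ splits the last map.\qed

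\subsection{Non-closed fields}\label{sec:examples}
Let $k$ be a number field and $h$ very ample. By Theorem \ref{thm:arith} and (\ref{eq:ext}), exactly $m\cdot|\Br(S)/\Br(k)|$ torsors have a $K$-trivial model. This number is finite by Skorobogatov--Zarhin \cite{SZ}. Some hypothesis on $h$ is needed here.

\begin{ex}
Let $S$ be an elliptic K3 surface over a number field, with a section $\Gamma$, fibre class $e$ and geometrically irreducible fibres. Take $h=6e+2\Gamma$. The curves in $|h|$ are hyperelliptic, and $\Gamma$ cuts out two Weierstrass points on $\kc_\eta$. So $\Gamma-e$ defines a point of order two of $J$, and hence a map $k^*/k^{*2}=H^1(k,\ZZ/2\ZZ)\to H^1(K,J)$. Its kernel is finite, because $J(K\bar k)$ is finitely generated by Corollary \ref{cor:inj}. The resulting torsors are trivial over $\bar k$, so they have symplectic models. Thus ${\rm WC}_{\rm sym}$ is infinite, although $\Sha(S,h)$ is finite and $H^3(k,\GG_m)=0$.
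\end{ex}

The next example shows that \cite[Thm.\ 1.1]{HM2}, with its smooth models, does not carry over to $\RR$.

\begin{ex}
Let $S=\{q_1^2+q_2^2+x_3c=0\}\subset\PP^3_\RR$, for quadrics $q_i(x_0,x_1,x_2)$ and a cubic $c$ with algebraically independent real coefficients. Then $\Pic(S_\CC)$ is spanned by two conjugate conics $C_1,C_2$, and $C_1+C_2$ is the only reducible plane section. We claim that the torsor $A=\Pic^2(\kc_\eta)$ of $\varepsilon_2$ has no smooth $K$-trivial model over $\RR$.

The moduli space of $h$-semistable sheaves with $\chi=0$ gives a model $X$ with a single non-stable point. Perturbing stability by a small multiple of $C_1-C_2$ gives a smooth $X'\to X_\CC$ that contracts just one $\PP^3$ in this sixfold. So $X$ is singular.

The space ${\rm Cl}(X_\CC)_\QQ=\Pic(X')_\QQ$ has dimension three. Conjugation acts by $-1$ on its subquotient $J(K\otimes\CC)_\QQ=\QQ\,(C_1-C_2)$. So ${\rm Cl}(X)_\QQ$ is spanned by an ample class and $f^*\ko(1)$. A smooth $K$-trivial model $Y$ over $\RR$ would be isomorphic to $X$ in codimension one. After adding a multiple of $f^*\ko(1)$, an ample class on $Y$ would also be ample on $X$. This gives $Y\simeq X$, a contradiction.
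\end{ex}

\subsection{Remaining questions}
For exceptional $h$, all of the above applies except injectivity and Proposition \ref{prop:descent}. So Theorem \ref{thm:main} holds with $\Sha(S,h)/\langle\varepsilon_2\rangle$ in place of $\Sha(S,h)$. Over a non-closed field, a torsor with a $K$-trivial model still comes from $\Sha(S_{k^s},h)$. For the converse, however, we have in general only constructed a model over a finite separable extension.

For non-primitive $h$, we have not proved the purely birational statement of Theorem \ref{thm:main}. The reason is that $\Pic^g$ need not have points over arcs centred at multiple curves, so $S^{[g]}$ does not control the volume there. Finally, we do not claim that the smooth models in positive characteristic are good in the sense of \cite{HM2}.

\end{document}
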